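# Critical slowing down of a bead–spring polymer in elongational flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the relaxation of a chain of $N$ finitely extensible springs, each with flexibility parameter $b$, in a steady elongational flow. The full Fokker–Planck equation is treated, without reduction to a single mode or a single direction. We prove that, below and across the coil–stretch transition, the relaxation times are those of a diffusion in a quartic potential, up to an error bounded uniformly in $N$ and $b$. In units of the Rouse time, the peak relaxation time is $\theta\sqrt b+O(1)$ for a dumbbell and $\theta\sqrt{2(N+1)(b+7)/3}+O(1)$ for $N\ge2$, with the same constant $\theta$. The first law was previously a numerical fit for a one-dimensional approximation.

## 1. Introduction

The elastic stresses in a dilute polymer solution originate in the deformation of individual molecules. Constitutive models therefore depend on how fast that deformation adjusts to the flow. In a solvent at rest, the relevant scale is the time $\tau$ of the slowest normal mode (Rouse 1953, Zimm 1956). In an elongational flow with strain rate $\lambda$, the molecule undergoes the coil–stretch transition at the Weissenberg number $\mathit{Wi}=\lambda\tau=1/2$ (de Gennes 1974). Near this point the steady state is reached on a much longer time scale.

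Vincenzi and Bodenschatz (2006) quantified the effect for the finitely extensible nonlinear elastic (FENE) dumbbell. They retained only the component of the spring along the stretching axis and expressed the spectrum through a confluent Heun equation. Their numerical solution shows a peak of the relaxation time, fitted by $T_{\max}/\tau\approx0.69\sqrt b-1.18$. Within the same approximation, Celani *et al.* (2006) found that a conformation-dependent drag raises the peak. A weaker slowdown occurs in random flows (Martins Afonso and Vincenzi 2005). Gerashchenko and Steinberg (2008) observed critical slowing down experimentally, and Radhakrishnan and Underhill (2013) simulated the associated peak of the size fluctuations. On the analytical side, exponential convergence to the steady state is known (Jourdain *et al.* 2006), but without its critical behaviour. A closely related Heun spectrum was studied by Jain and Devi (2020), whose large-parameter eigenvalues are numerical. To our knowledge, the $\sqrt b$ law has not been proved even in one dimension, and no counterpart has been established for a chain.

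Here we remove both the one-dimensional and the single-mode approximations. For a three-dimensional chain with any number of springs, we obtain the relaxation times near the transition up to a bounded remainder. The result covers the dumbbell with $b\to\infty$, the long chain with $N\to\infty$ at fixed $b$, and every intermediate limit.

Several ideas come from the theory of mean-field systems. Quartic critical fluctuations and their dynamics go back to Ellis and Newman (1978) and Dawson (1983); see also Dagallier and Landim (2025). The limiting eigenvalue problem was studied at its critical point by Dekker and van Kampen (1979). Bauerschmidt and Bodineau (2019) bounded spectral gaps by means of an auxiliary Gaussian field (see also Bauerschmidt *et al.* 2025). Becker and Menegaki (2020) used that method to find the order of the critical gap in the mean-field $O(n)$ model. To reach a bounded error for a chain, we must also control the mobility of the slow mode and its coupling to all other modes. We do so with an integration by parts in the manner of Stein (1986), which is explicit for the FENE spring.

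Section 2 describes the model. The result is stated and proved in section 3, and section 4 contains the conclusions.

## 2. Elastic chain model

The polymer consists of $N+1$ beads joined by FENE springs $Q_1,\dots,Q_N\in\mathbb R^d$ of maximum length $L$. Without hydrodynamic interactions, the springs obey (Bird *et al.* 1987)

$$
dQ_i=\lambda EQ_i\,dt'-\frac1{4\tau_H}\sum_jA_{ij}\frac{Q_j\,dt'}{1-|Q_j|^2/L^2}+\frac{Q_0}{\sqrt{2\tau_H}}\sum_j(A^{1/2})_{ij}\,dW_j. \tag{1}
$$

The $W_j$ are independent Brownian motions, and $\tau_H$ is the time constant of a Hookean dumbbell. The Rouse matrix $A$ has entries $2$ on the diagonal and $-1$ next to it. We assume $b=L^2/Q_0^2\ge5$ and

$$E=\mathrm{diag}(1,E_2,\dots,E_d),\qquad -1\le E_j\le0 .$$

The physical case $d=3$ includes planar and uniaxial elongation. We also allow $d=1,2$, since $N=d=1$ is the model solved by Vincenzi and Bodenschatz (2006).

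Put $\vartheta=\pi/(2N+2)$ and $M=A/(4\sin^2\vartheta)$. This matrix has orthonormal eigenvectors $v^l_i=\sqrt{2/(N+1)}\sin(2il\vartheta)$ and eigenvalues $\alpha_l=\sin^2(l\vartheta)/\sin^2\vartheta\ge4l^2/\pi^2$. We shall use the properties

$$
\alpha_1=1,\qquad \alpha_l\ge3\quad(l\ge2),\qquad \sum_l\alpha_l^{-1}\le5,\qquad |v_i^l|\le\sqrt{2/N}. \tag{2}
$$

We write $e=v^1$ and define

$$
B=b+d+2,\qquad X_i=\frac{\sqrt B}{L}Q_i,\qquad \tau=\frac bB\,\frac{\tau_H}{2\sin^2\vartheta},\qquad \beta=2\mathit{Wi}=2\lambda\tau .
$$

Each component of $X_i$ has unit variance in the absence of flow. The time $\tau$ is the Rouse time multiplied by $b/B$, the factor by which finite extensibility reduces that variance.

With time measured in units of $\tau$, the process (1) is reversible. Its stationary law and Dirichlet form are

$$
\nu(dX)\propto\exp\Big[-\sum_iu(X_i)+\frac\beta2X\cdot M^{-1}EX\Big]dX,\qquad
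\mathscr E(f)=\frac12\mathbb E_\nu[\nabla f\cdot M\nabla f], \tag{3}
$$

where $u(X)=-\frac b2\log(B-|X|^2)$ on the ball $|X|^2<B$. Here $M$ acts on the spring index and $E$ on the Cartesian index. Note that $\mathrm{Hess}\,u\ge b/B\ge1/2$.

## 3. Relaxation dynamics

The extension, the gyration tensor and the stress are invariant under $X\to-X$. We therefore consider the Fokker–Planck equation with no-flux boundary conditions on even functions. For $N=d=1$ this amounts to a reflecting condition at zero extension.

The spectrum is discrete (see Barrett and Süli 2011). The reciprocals $T_1\ge T_2\ge\dots$ of the nonzero eigenvalues are

$$
T_n=\sup_{\dim S=n}\ \inf_{f\in S\setminus\{0\}}\frac{\mathrm{Var}_\nu f}{\mathscr E(f)}, \tag{4}
$$

where $S$ runs over spaces of smooth even functions modulo constants. The relaxation time in the flow is $T_{\rm rel}=\tau T_1$.

Define the small parameter

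$$
\varepsilon^2=\frac{\sum_ie_i^4}{B+2}=
\begin{cases}1/(B+2),&N=1,\\[2pt] 3/[2(N+1)(B+2)],&N\ge2.\end{cases}
$$

Thus $1\le\varepsilon^2N(B+2)\le2$. Let $g_1(s)<g_2(s)<\dots$ be the nonzero eigenvalues, on even functions of $z\in\mathbb R$, of

$$
-\frac12\frac{d^2}{dz^2}+\frac12(z^3-sz)\frac d{dz}.
$$

**Theorem.** *There are absolute constants $\delta,b_0,C>0$ such that, for all $N\ge1$, $b\ge5$, $n\ge1$ and $0\le\mathit{Wi}\le1/2+\delta$,*

$$
\left|T_n-\frac1{\varepsilon\,g_n(s)}\right|\le C,\qquad s=\frac{2\mathit{Wi}-1}{\varepsilon}. \tag{5}
$$

*For the dumbbell ($N=1$) with $b\ge b_0$, the estimate holds for every $\mathit{Wi}\ge0$.*

The proof occupies steps (a)–(g), and its consequences are drawn in (h). The letters $c$ and $C$, and the constants implied by $O(\cdot)$, denote positive absolute constants that may change from line to line.

### (a) One-dimensional problems

Let $\rho\propto e^{-V}$ be an even probability density on the line, and let $K>0$ be even and continuous. Denote by $\bar T_n[V,K]$ the $n$-th max–min value, as in (4), of

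$$\mathrm{Var}_\rho\,\varphi\Big/\ \frac12\int\varphi'^2K^{-1}d\rho$$

over even $\varphi$. In particular, $1/g_n(s)=\bar T_n[z^4/4-sz^2/2,\,1]$.

Set $\mathscr A=d/dr+V'/2$. The denominator above is $\frac12\|K^{-1/2}\mathscr A(\varphi e^{-V/2})\|^2$. For a closed operator $\mathscr S$, the products $\mathscr S^*\mathscr S$ and $\mathscr S\mathscr S^*$ are unitarily equivalent away from their kernels. Since $\mathscr A^*$ has no odd zero mode, $\bar T_n[V,K]$ is also the $n$-th max–min value of

$$
2\int K\psi^2\,dr\Big/\|\mathscr A^*\psi\|^2 \tag{6}
$$

over odd, compactly supported $\psi$.

For locally Lipschitz $q$, expanding $\|\mathscr A^*\psi-q\psi\|^2\ge0$ and its analogue for $\mathscr A$ gives

$$
\|\mathscr A^*\psi\|^2\ge\int(qV'-q^2+q')\psi^2,\qquad
\|\mathscr A\psi\|^2\ge\int(qV'-q^2-q')\psi^2 \tag{7}
$$

(cf. Chen and Wang 1997). For odd $\psi$ we may take $q=-1/r+\kappa V'+jr$, with constants $\kappa$ and $j$. Then

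$$
qV'-q^2+q'=\kappa V''+(2\kappa-1)\frac{V'}r+\kappa(1-\kappa)V'^2+3j+j(1-2\kappa)rV'-j^2r^2 . \tag{8}
$$

For $V'=r^3-sr$, the right-hand side is

$$
(1-3\kappa)s+3j+r^2\big[5\kappa-1-j^2+j(1-2\kappa)(r^2-s)+\kappa(1-\kappa)(r^2-s)^2\big].
$$

If $1/5\le\kappa\le1$ and $j^2=4\kappa(1-\kappa)(5\kappa-1)$, the bracket is non-negative. Hence

$$
2g_1(s)\ge(1-3\kappa)s+6\sqrt{\kappa(1-\kappa)(5\kappa-1)} . \tag{9}
$$

The choices $\kappa=1,\ 1/3,\ 1/5$ give $g_1(s)\ge\max\{-s,\ 2/\sqrt3,\ s/5\}$. Consequently

$$
\varepsilon g_n(s)\ge\Delta/6,\qquad\text{where }\ \Delta=\varepsilon+|\beta-1| . \tag{10}
$$

### (b) Reduction to one variable

Let $x_i$ be the first component of $X_i$. Put $\xi_l=\sum_iv_i^lx_i$ and $\xi=\xi_1$. For $\beta>0$, draw $X$ from $\nu$ and then draw a Gaussian variable $h$ with mean $\beta\xi$ and variance $\beta$. The law of $X$ given $h$ is

$$
\nu_h(dX)\propto\exp\Big[-\sum_iu(X_i)+\frac12X\cdot GX+h\xi\Big]dX .
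$$

Here $G$ is the matrix $\beta M^{-1}E$ with the eigenvalue belonging to $\xi$ replaced by zero. The law of $h$ is $\rho\propto e^{-V}$, where

$$V'(h)=h/\beta-m(h),\qquad m(h)=\mathbb E_h\xi .$$

If $\beta\le6/5$, or if $N=1$, then $G\le2/5$ by (2). The potential of $\nu_h$ therefore has Hessian at least $1/10$. The inequality of Brascamp and Lieb (1976) bounds $\mathrm{Var}\,f$ by the mean of $\nabla f\cdot\mathrm{Hess}^{-1}\nabla f$, and so

$$
\mathrm{Var}_hf\le10\,\mathbb E_h|\nabla f|^2,\qquad \|f-\mathbb E_hf\|_{L^4(\nu_h)}\le C\,\mathrm{Lip}\,f . \tag{11}
$$

The second bound follows by applying the first to $f$ and to $(f-\mathbb E_hf)^2$.

Call $K$ *admissible* if, for all $f$ and $h$,

$$\mathrm{Cov}_h(f,\xi)^2\le K(h)\,\mathbb E_h[\nabla f\cdot M\nabla f].$$

By (11) and $M\ge I$, the constant $K=100$ is admissible. For every admissible $K$,

$$
\beta^{-2}\big(\bar T_n[V,1]-2\beta\big)\le T_n\le\bar T_n[V,K]+20 . \tag{12}
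$$

For the upper bound, associate with an even $f$ the even function $\varphi(h)=\mathbb E_hf$. Since $\varphi'=\mathrm{Cov}_h(f,\xi)$,

$$
\frac12\int\varphi'^2K^{-1}d\rho\le\mathscr E(f),\qquad \mathrm{Var}_\rho\,\varphi\ge\mathrm{Var}_\nu f-20\,\mathscr E(f).
$$

A space on which the quotient in (4) is at least $T>20$ is thus mapped injectively to a space on which the one-dimensional quotient is at least $T-20$.

For the lower bound, associate with an even $\varphi$ the even function $f=\mathbb E[\varphi(h)|X]$. It depends only on $\xi$, and $df/d\xi=\beta\,\mathbb E[\varphi'|X]$. Using $Me=e$ and the Gaussian Poincaré inequality, we find

$$
\mathscr E(f)\le\frac{\beta^2}2\int\varphi'^2d\rho,\qquad \mathrm{Var}_\nu f\ge\mathrm{Var}_\rho\,\varphi-\beta\int\varphi'^2d\rho .
$$

The same max–min argument completes the proof of (12).

### (c) A single spring

Let $\langle\cdot\rangle_\eta$ be the average with weight $e^{-u(X)+\eta x}$, and put $\Lambda(\eta)=\langle x\rangle_\eta$. At $\eta=0$ the density of $x$ is proportional to $(B-x^2)^{(B-3)/2}$. The Poisson integral and the product formula for Bessel functions (Watson 1944) give

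$$
\langle e^{\eta x}\rangle_0={\rm const}\cdot\eta^{1-B/2}I_{B/2-1}(\sqrt B\,\eta)=\prod_j(1+t_j\eta^2),\qquad t_j>0 .
$$

Hence $\Lambda=\sum_j2t_j\eta/(1+t_j\eta^2)$. Bessel's equation becomes $\Lambda'+\Lambda^2+(B-1)\Lambda/\eta=B$, and comparison of Taylor coefficients yields

$$
\sum2t_j=1,\qquad\sum2t_j^2=\frac1{B+2},\qquad\sum2t_j^3=\frac2{(B+2)(B+4)} .
$$

It follows that

$$
\frac{\eta^2}{B+2+2\eta^2}\le1-\frac{\Lambda(\eta)}\eta\le\frac{\eta^2}{B+2}, \tag{13}
$$

$$
0<\Lambda'\le1,\qquad 0\le\frac{3\eta^2}{B+2}-\big(1-\Lambda'(\eta)\big)\le\frac{10\eta^4}{B^2}. \tag{14}
$$

The lower bound in (13) is Jensen's inequality with weights proportional to $t_j^2$. In (14), $\Lambda'$ is positive because it is a variance, and we used $0\le(1-t)/(1+t)^2-1+3t\le5t^2$ for $t\ge0$.

### (d) The chain at fixed field

Assume $\beta\le6/5$. For vectors indexed by $i$, let $|\cdot|$ be the Euclidean norm and $|\cdot|_\infty$ the maximum norm. We shall determine $m(h)$ and an admissible $K$ close to one.

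The function $k(X)=(B-|X|^2)/(b+2)$ vanishes at full extension and satisfies $\nabla(ke^{-u})=-Xe^{-u}$. Write $k_i=k(X_i)$, and let $H_i=\nabla_i(h\xi+\frac12X\cdot GX)$ be the local field, with components $H_i^j$. Integration by parts gives

$$
\mathbb E_h[fX_i]=\mathbb E_h[k_i\nabla_if]+\mathbb E_h[fk_iH_i]. \tag{15}
$$

We have $|k-1|\le1$. The Lipschitz constants of $k$ and $k^2$ are $O(b^{-1/2})$, and those of the components of $kX$ are $O(1)$.

The block of $G$ along the stretching axis is $\Gamma=\sum_l\gamma_lv^l(v^l)^{\mathsf T}$, with $\gamma_1=0$ and $\gamma_l=\beta/\alpha_l$ for $l\ge2$. Put $a_i=\mathbb E_hx_i$, $\eta=he+\Gamma a$ and $\zeta_l=\xi_l-\mathbb E_h\xi_l$. Then

$$
H_i^1=\eta_i+\sum_l\gamma_lv_i^l\zeta_l . \tag{16}
$$

The transverse components have zero mean by reflection symmetry, and have similar expansions with coefficients $\beta E_j/\alpha_l$.

*Three preliminary bounds.* Let $\phi$ be a function of one spring and $y\in\mathbb R^N$ a unit vector. By (11), the $h$-derivative of $\sum y_i\mathbb E_h\phi(X_i)$ is at most $10\,\mathrm{Lip}\,\phi$ in modulus. Since $x_i$ and $k_ix_i$ have zero mean at $h=0$, this and (2) give

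$$
|a|+|\eta|+\big|(\mathbb E_h[k_ix_i])_i\big|\le C|h|,\qquad|\eta|_\infty\le C|h|/\sqrt N. \tag{17}
$$

Next, $\sum_iy_iv_i^l\phi(X_i)$ has Lipschitz constant at most $\sqrt{2/N}\,\mathrm{Lip}\,\phi$. Summing over $l$ in (16), or in its transverse analogue, we obtain

$$
\big|\big(\mathrm{Cov}_h(\phi(X_i),H_i^j)\big)_i\big|\le C\,\mathrm{Lip}\,\phi/\sqrt N. \tag{18}
$$

Finally, let $\pi$ be the product of the single-spring laws with fields $\eta_i$. Its potential has Hessian at least $1/2$. The logarithmic Sobolev and transport inequalities (Bakry and Émery 1985, Otto and Villani 2000) then bound the quadratic Wasserstein distance:

$$
W_2(\nu_h,\pi)^2\le4\,\mathbb E_h\Big|\nabla\log\frac{d\nu_h}{d\pi}\Big|^2=4\,\mathbb E_h|G(X-\mathbb E_hX)|^2\le C .
$$

Therefore the vector $D[\phi]$ with entries $\mathbb E_h\phi(X_i)-\langle\phi\rangle_{\eta_i}$ satisfies

$$
|D[\phi]|\le C\,\mathrm{Lip}\,\phi . \tag{19}
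$$

*Covariances with the modes.* Define $Y_{lj}=\sum_iv_i^lv_i^j(k_i-1)$. Then $|Y_{lj}|\le1$ and $\mathrm{Lip}\,Y_{lj}\le C\varepsilon$. The single-spring version of (15) gives $\langle k\rangle_\eta=\Lambda(\eta)/\eta$. Hence (13), (17) and (19) imply $|\mathbb E_hY_{lj}|\le C(\varepsilon+\varepsilon^2h^2)$. By (11),

$$
\|Y_{lj}\|_{L^4}\le C\min\{1,\varepsilon+\varepsilon^2h^2\}\le C\varepsilon(1+|h|). \tag{20}
$$

Apply (15) to $f-\mathbb E_hf$ and project on $v^l$. The result is

$$
(1-\gamma_l)\,\mathrm{Cov}_h(f,\xi_l)=\mathbb E_h\sum_iv_i^lk_i\,\partial_{x_i}f+\mathrm{Cov}_h(f,R_l), \tag{21}
$$

where

$$
R_l=\sum_iv_i^l\eta_i(k_i-1)+\sum_j\gamma_j\zeta_jY_{lj}.
$$

The first sum in $R_l$ has Lipschitz constant $O(\varepsilon|h|)$. By (11) and (20), the standard deviation of $R_l$ is thus at most $C\varepsilon(1+|h|)$.

Now take $f=\sum_iy_iv_i^lk_i$ with any $y\in\mathbb R^N$, so that $\mathrm{Lip}\,f\le C\varepsilon|y|$. The first term on the right of (21) is

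$$-\frac2{b+2}\sum_i y_i(v_i^l)^2\,\mathbb E_h[k_ix_i],$$

which is $O(\varepsilon^2|h||y|)$ by (17). Therefore

$$
\Big|\mathrm{Cov}_h\Big(\sum_iy_iv_i^lk_i,\ \xi_l\Big)\Big|\le C\varepsilon^2(1+|h|)\,|y| . \tag{22}
$$

Multiplying by $\gamma_l$ and summing improves (18) in the case $\phi=k$, $j=1$:

$$
\big|\big(\mathrm{Cov}_h(k_i,H_i^1)\big)_i\big|\le C\varepsilon^2(1+|h|). \tag{23}
$$

*The mean configuration.* Use (15) with $f=1$, with $f$ equal to the components of $X_i$, and with $f=k_i$. After substituting $|X_i|^2=B-(b+2)k_i$, we get

$$
\begin{aligned}
a_i&=\eta_i\,\mathbb E_hk_i+\mathrm{Cov}_h(k_i,H_i^1),\\
B(1-\mathbb E_hk_i)&=\eta_i\,\mathbb E_h[k_ix_i]+\sum_j\mathrm{Cov}_h(k_iX_i^j,H_i^j),\\
\frac{b+4}{b+2}\,\mathbb E_h[k_ix_i]&=\eta_i\,\mathbb E_hk_i^2+\mathrm{Cov}_h(k_i^2,H_i^1).
\end{aligned} \tag{24}
$$

The averages $\langle\cdot\rangle_{\eta_i}$ obey the same identities without the covariances. We subtract the two sets of identities and work from the last line upwards, using (17)–(19) and (23):

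$$
\begin{aligned}
|D[kx]|&\le C\varepsilon(1+|h|),\\
|D[k]|&\le C\,\frac{1+\varepsilon|h|(1+|h|)}{b\sqrt N},\\
|D[x]|&\le C\big[\varepsilon^2(1+|h|)+\varepsilon^3|h|^3\big].
\end{aligned}
$$

In addition, $|D[x]|\le C$ by (19).

By definition, $a=\Lambda(he+\Gamma a)+D[x]$, where $\Lambda$ acts componentwise. The map $a\mapsto\Lambda(he+\Gamma a)$ is a contraction with ratio at most $2/5$. Let $a^\circ(h)$ be its fixed point and put $m^\circ=e\cdot a^\circ$. Then

$$
|m(h)-m^\circ(h)|\le C\min\big\{1,\ \varepsilon^2(1+|h|)+\varepsilon^3|h|^3\big\}. \tag{25}
$$

*The mobility of the slow mode.* Equation (21) with $l=1$ and $f=\xi$ reads

$$\mathrm{Var}_h\xi=1+\mathbb E_hY_{11}+\mathrm{Cov}_h(\xi,R_1).$$

We estimate the first sum in $R_1$ by (22) with $y=\eta$, and the second by (20). This gives $\mathrm{Var}_h\xi\le1+C(\varepsilon+\varepsilon^2h^2)$.

Write a general $f$ as $t\xi+f_1$, with $t=\mathbb E_h\partial_\xi f$. Then $\mathbb E_h\partial_\xi f_1=0$, and

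$$\mathbb E_h[\nabla f\cdot M\nabla f]=t^2+\mathbb E_h[\nabla f_1\cdot M\nabla f_1].$$

Equation (21) applied to $f_1$ becomes

$$
\mathrm{Cov}_h(f_1,\xi)=\mathbb E_h\sum_lY_{1l}\,\partial_{\xi_l}f_1+\mathrm{Cov}_h(f_1,R_1).
$$

By (20) and $\sum\alpha_l^{-1}\le5$, its square is at most $C\varepsilon^2(1+h^2)\,\mathbb E_h[\nabla f_1\cdot M\nabla f_1]$. The Cauchy–Schwarz inequality now shows that $(\mathrm{Var}_h\xi)^2+C\varepsilon^2(1+h^2)$ is admissible. Since $\mathrm{Var}_h\xi\le10$ and $K=100$ is admissible, so is

$$
K(h)=1+C\min\{1,\varepsilon+\varepsilon^2h^2\}. \tag{26}
$$

### (e) The mean-field equation

Put $\eta^\circ=he+\Gamma a^\circ$ and $J=\mathrm{diag}\,\Lambda'(\eta_i^\circ)$, and denote $h$-derivatives by a dot. Then $\dot\eta^\circ=e+\Gamma J\dot\eta^\circ$, so $|\dot\eta^\circ|\le5/3$. Since $\Gamma e=0$,

$$
\dot\eta^\circ-e=-(I-\Gamma)^{-1}\Gamma(I-J)\dot\eta^\circ,\qquad 1-\dot m^\circ=e\cdot(I-J)\dot\eta^\circ .
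$$

By (2), both $\Gamma$ and $(I-\Gamma)^{-1}\Gamma$ have norm $O(N^{-1/2})$ as maps from $|\cdot|$ to $|\cdot|_\infty$. Hence $|\eta^\circ|_\infty\le C|h|/\sqrt N$, and (14) gives $\|I-J\|\le C\varepsilon^2h^2$. It follows that

$$
|\dot\eta^\circ-e|_\infty\le C\varepsilon^2h^2/\sqrt N,\qquad|\eta^\circ-he|_\infty\le C\varepsilon^2|h|^3/\sqrt N .
$$

For $\varepsilon|h|\le1$, substitution into the formula for $1-\dot m^\circ$ and use of (14) yield

$$1-\dot m^\circ=3\varepsilon^2h^2+O(\varepsilon^4h^4).$$

For $\varepsilon|h|>1$ this estimate holds trivially, because $\dot m^\circ$ is bounded. The even function $P(h)=1-m^\circ(h)/h$ therefore satisfies

$$
P=\varepsilon^2h^2\,[1+O(\varepsilon^2h^2)],\qquad P'=2\varepsilon^2h\,[1+O(\varepsilon^2h^2)]. \tag{27}
$$

We also need a global lower bound on $P$. Since $0\le\Gamma\le I$,

$$
\eta^\circ\cdot(\eta^\circ-a^\circ)=h^2P+\Gamma a^\circ\cdot(\Gamma a^\circ-a^\circ)\le h^2P .
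$$

By (13) and the Cauchy–Schwarz inequality, the left-hand side is at least $|\eta^\circ|^4/[N(B+2)+2|\eta^\circ|^2]$. As $|\eta^\circ|\ge|h|$,

$$
P(h)\ge\frac{\varepsilon^2h^2}{2(1+\varepsilon^2h^2)} . \tag{28}
$$

### (f) The spectrum near the transition

Suppose $\Delta\le\delta_1$, where $\delta_1\le1/5$ is a sufficiently small absolute constant. The mean-field approximation of $V'$ is $h(P-1+1/\beta)$.

If $\beta>1$, then by (27) the equation $P(h_0)=1-1/\beta$ has a positive root with $\varepsilon^2h_0^2=(\beta-1)/\ell^2$, where $\ell=1+O(\Delta)$. If $\beta\le1$, put $\ell=1$. In both cases (27) implies

$$
h(P-1+1/\beta)=h\Big[\varepsilon^2h^2-\frac{\beta-1}{\ell^2}\Big]\big[1+O(\Delta+\varepsilon^2h^2)\big]. \tag{29}
$$

For $\beta>1$ this follows by integrating $P'$ from $h_0$ to $|h|$.

Introduce

$$
r=\ell\sqrt\Delta\,h,\qquad p=\frac{\varepsilon|r|}\Delta\le|r|,\qquad \sigma=\frac{\beta-1}\Delta\in[-1,1],\qquad w=\min\{1+p^2,\ 1/\Delta\},
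$$

so that $\varepsilon^2h^2=\Delta p^2/\ell^2$. Let $F=dV/dr$, let $F^\circ$ be its mean-field approximation, and put $F_0=r(p^2-\sigma)$. The function $F_0$ is the $r$-derivative of $z^4/4-sz^2/2$ with $z=(\varepsilon/\Delta)^{1/2}r$. It satisfies $|F_0|\ge p^3-p$.

Where $1+p^2\le1/\Delta$, equation (29) gives $|F^\circ-F_0|\le C\Delta w|F_0|$. The same bound holds elsewhere, because there $\Delta w=1$ and $|F^\circ|\le C|r|/\Delta\le C|F_0|$. Moreover, (25) gives

$$
|F-F^\circ|\le C\min\{\Delta^{-1/2},\ \Delta(1+p^3)\}\le C\Delta w(1+p).
$$

Altogether,

$$
|F-F_0|\le C\Delta\,w\,(1+|F_0|). \tag{30}
$$

By (28), $F^\circ\ge r(cw-C)$ for $r>0$. For small $\delta_1$ there are therefore constants $c_1>0$ and $w_0\ge2$ such that

$$
F\ge2c_1rw\ge2c_1w\qquad\text{whenever } r>0\text{ and }w\ge w_0 . \tag{31}
$$

Let $\mathscr A=d/dr+F/2$ and $\mathscr A_0=d/dr+F_0/2$. We apply (7) twice.

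- For $F$, take $q=c_1\,\mathrm{sign}(r)(w-w_0)_+$. By (31) and $|w'|\le2\sqrt w$, we have $qF-q^2-|q'|\ge cw^2-C$.
- For $F_0$, take $q=F_0/2$. Since $|F_0'|\le1+3p^2$, we have $qF_0-q^2-|q'|\ge F_0^2/8-C$.

Consider the Dirac operators

$$
\mathscr D=\begin{pmatrix}0&\mathscr A^*\\ \mathscr A&0\end{pmatrix},\qquad
\mathscr D_0=\begin{pmatrix}0&\mathscr A_0^*\\ \mathscr A_0&0\end{pmatrix}
$$

on $L^2_{\rm even}\oplus L^2_{\rm odd}$. They are essentially self-adjoint on smooth compactly supported functions (Weidmann 1987). Their resolvents are compact, since $F$ and $F_0$ grow at least linearly. The two applications of (7) show that

$$
\|w(\mathscr D\pm i)^{-1}\|\le C,\qquad\|(1+|F_0|)(\mathscr D_0\pm i)^{-1}\|\le C . \tag{32}
$$

The resolvent identity, together with (30) and (32), then gives

$$
\|(\mathscr D-i)^{-1}-(\mathscr D_0-i)^{-1}\|\le C\Delta . \tag{33}
$$

By step (a), the eigenvalues of $\frac12\mathscr A\mathscr A^*$ and $\frac12\mathscr A_0\mathscr A_0^*$ are, respectively,

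$$
\omega_n=\frac1{\ell^2\Delta\,\bar T_n[V,1]},\qquad\omega_n^0=\frac{\varepsilon g_n(s)}\Delta\ge\frac16 .
$$

The singular values of $(\mathscr D-i)^{-1}$ are $1$ and the numbers $(1+2\omega_n)^{-1/2}$, each of the latter counted twice. The same holds for $\mathscr D_0$ with $\omega_n^0$. By Weyl's inequality and (33), corresponding singular values differ by at most $C\Delta$. For small $\delta_1$ this gives $\omega_n\ge1/12$, and then $|1/\omega_n-1/\omega_n^0|\le C\Delta$ uniformly in $n$. Thus

$$
\Big|\bar T_n[V,1]-\frac1{\varepsilon g_n(s)}\Big|\le C . \tag{34}
$$

It remains to account for $K$. The function (26) satisfies $K-1\le C\Delta w$. By (32) and $\omega_1\ge1/12$, every odd $\psi$ obeys

$$\int(K-1)\psi^2dr\le C\Delta\|\mathscr A^*\psi\|^2 .$$

Returning to the variable $h$ in (6), we obtain $\bar T_n[V,K]\le\bar T_n[V,1]+C$. Finally, $|\beta^{-2}-1|\,\bar T_n[V,1]\le C$ by (10) and (34). Equations (12) and (34) now prove (5) for $\Delta\le\delta_1$.

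### (g) Away from the transition

Set $\delta=\delta_1/4$. In the remaining cases $\Delta\ge2\delta$, so by (10) it suffices to show that $T_1\le C$. If $\mathit{Wi}\le1/2+\delta$ and $\Delta>\delta_1$, then $\varepsilon>2\delta$ or $\beta<1-2\delta$.

*The case $\varepsilon>2\delta$.* Here $NB$ is bounded, and so is the flow term in the exponent of (3). A bounded perturbation of the potential changes a Poincaré constant by a bounded factor (Holley and Stroock 1987). The product measure has Poincaré constant at most $2$, and therefore $T_1\le C$. This argument also covers $\beta=0$ for all $N$ and $b$.

*The case $0<\beta<1-2\delta$.* Equations (25) and (28) give $V'(h)\ge2\delta h-C$ for $h\ge0$. Hence $V(h)-V(h')\ge h-h'-C$ for $0\le h'\le h$, and

$$
|\varphi(h)-\varphi(0)|\,e^{-V(h)/2}\le C\int_0^he^{-(h-h')/2}\,|\varphi'(h')|\,e^{-V(h')/2}dh' .
$$

Young's convolution inequality yields $\bar T_1[V,1]\le C$. We conclude by (12) with $K=100$.

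*The dumbbell with $\mathit{Wi}>1/2+\delta$.* Now $1/\beta\le1-\delta$ and $G\le0$. Take $h>0$ and write $\bar k=\mathbb E_hk$. Equation (15) gives

$$
m=h\bar k,\qquad B(1-\bar k)\le h\,\mathbb E_h[kx]. \tag{35}
$$

The inverse Hessian of $u$ is $(1+2/b)\,k\,[I-2XX^{\mathsf T}/(B+|X|^2)]$. The Brascamp–Lieb inequality therefore gives

$$
m'=\mathrm{Var}_hx\le(1+2/b)\,\mathbb E_h[k(1-x^2/B)]\le(1+2/b)\,\bar k, \tag{36}
$$

as well as $\mathrm{Var}_hf\le2\,\mathbb E_h|\nabla f|^2$. Thus $K=3\bar k$ is admissible.

With $\kappa=1/4$ and $j=0$, expression (8) equals

$$
Z=\frac{\bar k-m'}4+\frac{\bar k-1/\beta}4+\frac3{16}h^2(\bar k-1/\beta)^2 .
$$

If $\bar k\ge1-\delta/2$, then $\bar k-1/\beta\ge\delta\bar k/2$, and (36) gives $Z\ge\bar k\,[\delta/8-1/(2b)]$.

Suppose instead that $\bar k<1-\delta/2$. From (35) and $|x|\le\sqrt B$ we obtain

$$
\frac{\sqrt B\,\delta}{2\bar k}\le h\le\frac{\sqrt B}{\bar k},\qquad
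\mathbb E_h[kx^2]\ge\frac{(\mathbb E_h[kx])^2}{\bar k}\ge B\bar k(1-\bar k)^2 .
$$

Then (36) gives $\bar k-m'\ge\bar k(\delta^2/4-2/b)$. The last two terms of $Z$ sum to at least $-1/(12h^2)\ge-\bar k/(3B\delta^2)$.

In both cases $Z\ge\delta^2\bar k/32$ once $b\ge b_0$. By (6), (7) and (12), $T_1\le192/\delta^2+20$. This completes the proof of the theorem.

### (h) The peak of the relaxation time

Define

$$\theta=1\big/\min_sg_1(s).$$

The minimum is attained, and step (a) gives $\theta\le\sqrt3/2$. For a lower bound, use $\psi=ze^{-tz^2/2}$ in (6), with $s=5/(2t)+2t/3$. Gaussian integration gives

$$
2g_1(s)\le\frac{4t}3+\frac1t+\frac{15}{16t^3},
$$

which is smaller than $2.923$ at $t=7/5$. Therefore

$$
0.684<\theta\le\sqrt3/2 . \tag{37}
$$

Equation (9) with $\kappa=1/2$ and $\kappa=1/4$ shows that $2g_1(s)<3$ is possible only for $1<s<7$. For small $\varepsilon$, the minimisers of $g_1$ thus correspond to values of $\mathit{Wi}$ covered by the theorem.

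Let $T_{\max}$ be the maximum of $T_{\rm rel}$ over $0\le\mathit{Wi}\le1/2+\delta$. For the dumbbell with $b\ge b_0$, the maximum may be taken over all $\mathit{Wi}$. The theorem gives $T_{\max}/\tau=\theta/\varepsilon+O(1)$. In three dimensions this reads

$$
\frac{T_{\max}}\tau=
\begin{cases}
\theta\sqrt b+O(1),&N=1,\\[4pt]
\theta\sqrt{\tfrac23(N+1)(b+7)}+O(1),&N\ge2,
\end{cases} \tag{38}
$$

with remainders bounded uniformly in $N$ and $b$.

At any maximiser, (5) gives $1/g_1(s)\ge\theta-2C\varepsilon$, which exceeds $2/3$ for small $\varepsilon$. The peak then lies strictly above the transition:

$$
\frac\varepsilon2<\mathit{Wi}_{\max}-\frac12<\frac{7\varepsilon}2 . \tag{39}
$$

The first line of (38) also holds for $d=1$, and it is unchanged if $\tau$ is replaced by $\tau_H$. This proves the square-root law of Vincenzi and Bodenschatz (2006) and identifies its slope as $\theta$. Their fitted value $0.69$ is consistent with (37). It also shows that the one-dimensional approximation alters the height of the peak by only a bounded amount.

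### (i) Folded chains

For a chain, some upper restriction on $\mathit{Wi}$ is necessary. The obstruction comes from folded configurations, whose role in strong flows was described by Larson (1990) and Hinch (1994).

Take $N=2$ and fix $\mathit{Wi}>3$. In the variables $Y=X/\sqrt B$, the stationary density is proportional to $e^{-b\Phi+O(1)}$, where

$$
\Phi=-\frac12\sum_i\log(1-|Y_i|^2)-\frac\beta2\,Y\cdot M^{-1}EY .
$$

The point $Y_1=-Y_2=(y,0,\dots,0)$ is critical when $1/(1-y^2)=\beta/3$. The transverse Hessian is positive there, and the smallest longitudinal eigenvalue is $2(\beta/3)(\beta/3-2)>0$. The point is thus a strict local minimum. It is not a global one, because reversing $Y_2$ lowers $\Phi$.

Let $f$ be an even cut-off function supported near this point and its mirror image, and equal to one in smaller neighbourhoods. For large $b$ we have $\mathscr E(f)\le e^{-c'b}\,\mathbb E_\nu f^2$, with $c'>0$ depending on $\mathit{Wi}$. The mass of the support of $f$ tends to zero, so $\mathrm{Var}_\nu f\ge\frac12\mathbb E_\nu f^2$. Hence $T_1\ge e^{c'b}/2$, and (5) fails.

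## 4. Summary and conclusions

We have determined the relaxation times of a FENE chain near the coil–stretch transition from the full Fokker–Planck equation. Up to a bounded error, the number of springs, their flexibility and the geometry of the flow enter only through $\tau$ and a single parameter $\varepsilon$, of order $(Nb)^{-1/2}$. The peak has height $\theta\tau/\varepsilon$, its width and displacement are of order $\varepsilon$, and its shape is the universal function $1/g_1$. The slowdown therefore survives the inclusion of internal modes. For long chains it grows as the square root of the chain length, even when each spring is only moderately extensible.

We have not computed the bounded remainder in (38), and the constants $\delta$, $b_0$ and $C$ are not optimised. The proof of (5) uses the Rouse matrix only through (2), so it applies to any constant mobility matrix with those properties. It does not cover a conformation-dependent drag, which can produce hysteresis (Celani *et al.* 2006).
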